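\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{On the number of components of a minimiser\\ of a Dirichlet eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the bounds of van den Berg and Iversen for the
number of components of a minimiser of
$$\inf\{\lambda_k(\Omega):\Omega\ \textup{open in}\ \R^m,\ T(\Omega)\le1\},$$
where $\lambda_k$ is the $k$'th Dirichlet eigenvalue, and $T$ is an additive,
homogeneous set function for which a ball is optimal when $k=1$. The proof
combines one scaling inequality with the pigeonhole principle. It requires
neither boundedness of the minimiser nor invariance of $T$ under isometries.
The original argument tacitly uses a property of $T$ which holds whenever $T$
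is monotone. We state this property and show that it cannot be omitted. For
Lebesgue measure we reduce the explicit bounds to five numerical inequalities.
\end{abstract}

\noindent Mathematics Subject Classification (2020): 49Q10; 35P15; 33C10.

\noindent\textbf{Keywords}: Dirichlet eigenvalues, shape optimisation, zeros
of Bessel functions.

\section{Introduction}\label{sec1}

For a non-empty open set $\Omega\subset\R^m$, $m\ge2$, we write
$-\Delta_\Omega$ for the Dirichlet Laplacian in $L^2(\Omega)$. When its
spectrum is discrete, for example when the Lebesgue measure $|\Omega|$ is
finite, we list the eigenvalues with multiplicity as
$\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$. Consider the problem
\begin{equation}\label{e1}
\inf\{\lambda_k(\Omega):\Omega\ \textup{open in}\ \R^m,\ |\Omega|\le1\}.
\end{equation}
It is solved by a ball if $k=1$ (Faber-Krahn), and by two disjoint equal balls
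if $k=2$ (Krahn-Szeg\"o); see \cite{H}. For general $k$ a minimiser exists in
the larger class of quasi-open sets \cite{B,MP}. Van den Berg and Iversen
\cite[Theorem 1]{BI} proved the following for bounded minimisers.

\begin{theorem}\label{the1}
The number $\omega_{m,k}$ of components of a minimiser of \eqref{e1} satisfies
\begin{enumerate}
\item[i.] $\omega_{m,k}\le k$.
\item[ii.] For $k\le m+1$,
\begin{equation*}
\omega_{m,k}\le\begin{cases}
1,& 2\le m\le3,\ k\ge3,\\
2,& 4\le m\le7,\ k\ge4,\\
3,& 8\le m\le19,\ k\ge5,\\
4,& 20\le m\le60,\ k\ge6,\\
5,& 61\le m\le548,\ k\ge7,\\
6,& m\ge549,\ k\ge8.
\end{cases}
\end{equation*}
\end{enumerate}
\end{theorem}

In particular $\omega_{m,k}\le7$ whenever $k\le m+1$.

Theorem \ref{the1} comes from the main result of \cite{BI}, in which Lebesgue
measure is replaced by a function $T$ from the open subsets of $\R^m$ to
$[0,\infty]$. Put
\begin{equation}\label{e2}
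\lambda_k^*=\inf\{\lambda_k(\Omega):\Omega\ \textup{open in}\ \R^m,\
T(\Omega)\le1\}.
\end{equation}
The hypotheses listed in \cite[Theorem 2]{BI} are these.
\begin{enumerate}
\item[(a)] $-\Delta_\Omega$ has discrete spectrum whenever $T(\Omega)<\infty$.
\item[(b)] $T$ is additive over every family of pairwise disjoint open sets.
\item[(c)] For some $\beta>0$, $T(\alpha\Omega)=\alpha^\beta T(\Omega)$ for all
$\Omega$ and all $\alpha>0$.
\item[(d)] $\lambda_1^*=\lambda_1(B)$ for a ball $B$ with $T(B)=1$.
\item[(e)] $T$ takes the same value on isometric sets.
\end{enumerate}
The proof in \cite{BI} uses one more property. It appears there, with equality,
as the last step in the proof of Lemma 6.
\begin{enumerate}
\item[(f)] If $G$ is open and connected, $T(G)<\infty$, and $\phi$ is a second
Dirichlet eigenfunction of $G$, then $T(\{\phi>0\})+T(\{\phi<0\})\le T(G)$.
\end{enumerate}

\begin{theorem}\label{the2}
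Let $T$ satisfy \textup{(a)--(d)}, let $\omega_{m,k}$ be the number of
components of a minimiser of \eqref{e2}, bounded or not, and let
$$R=(\lambda_k(B)/\lambda_1(B))^{\beta/2}.$$
\begin{enumerate}
\item[i.] $\omega_{m,k}\le\min\{k,\lfloor R\rfloor\}$.
\item[ii.] If \textup{(f)} holds and $k>\lfloor R\rfloor$, then
$\omega_{m,k}\le\lfloor R\rfloor-1$.
\end{enumerate}
\end{theorem}

Note that $R$ does not depend on the radius of $B$. By (b), property (f) holds
for every $T$ which is monotone under inclusion. So it holds for both examples
in \cite{BI}: Lebesgue measure $(\beta=m)$ and torsional rigidity
$(\beta=m+2)$. It has to be stated, because part ii is false under (a)--(e)
alone, even for bounded minimisers. We give an example in the Appendix. With
this correction Theorem \ref{the2} contains \cite[Theorem 2]{BI}.

The only earlier proof we know of is the one in \cite{BI}, which rests on four
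lemmas. Its main step, in the spirit of Wolf and Keller \cite{WK}, shows that
each component of a minimiser solves a variational problem of its own. For this
the components are rescaled, replaced and moved apart, which is where
boundedness and (e) are used. The components are then sorted into two classes.
Those in the first class are identified as balls, those in the second are
estimated by an inequality of Krahn-Szeg\"o type, and the result is optimised
over the size of the balls.

The proof below needs no optimality of the individual components, no case of
equality in (d), and no optimisation. We distribute $k$ eigenfunctions over the
components, cut at most one component in two, and count the pieces. The
ingredients are classical. Discarding unused components and comparing with a
ball are taken from \cite{BI}. The cut is the one in the proof of the
Krahn-Szeg\"o inequality. Counting pieces by means of the Faber-Krahn
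inequality goes back to Pleijel \cite{P}; see also \cite{HHT}.

To deduce Theorem \ref{the1} one has to bound a ratio of Bessel zeros in every
dimension. An analogous ratio is treated in \cite[Section 4]{BI} by computation
for all $m<2^{15}$ and by asymptotic estimates for larger $m$. We show instead
that our ratio is monotone in $m$, so that only five dimensions need to be
checked. A result of a similar kind for Pleijel's constant is proved by another
method in \cite{HS}. We do not revisit the numerical table for $\beta=m+2$ in
\cite{BI}, or the separate problem studied there in which the measure of the
boundary is constrained.

Section \ref{sec2} contains the proof of Theorem \ref{the2}, and Section
\ref{sec3} that of Theorem \ref{the1}. The Appendix is not used in either.

\section{Proof of Theorem \ref{the2}}\label{sec2}

Let $G$ be open and non-empty with $T(G)<\infty$. If $t>T(G)$ then
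$t^{-1/\beta}G$ is admissible in \eqref{e2} by (c), and so
$\lambda_j^*\le t^{2/\beta}\lambda_j(G)$. Hence
\begin{equation}\label{e3}
\lambda_j^*\le T(G)^{2/\beta}\lambda_j(G),\qquad j=1,2,\cdots.
\end{equation}
We have $\lambda_1^*=\lambda_1(B)>0$ and $\lambda_k^*\le\lambda_k(B)$. So the
case $j=1$ shows that $T(G)>0$, and that
\begin{equation}\label{e4}
\lambda_1(G)\le\lambda_k^*\quad\Longrightarrow\quad T(G)\ge1/R.
\end{equation}

(i) Let $\Omega$ be a minimiser. Since $-\Delta_\Omega$ is the direct sum of
the Dirichlet Laplacians of the components, we may choose its first $k$
orthonormal eigenfunctions so that each is carried by a single component. Let
$U$ be the union of the components which occur. Then
$\lambda_k(U)\le\lambda_k^*$, and so $T(U)\ge1$ by \eqref{e3} with $j=k$. By
(b) the open set $\Omega\setminus U$ has $T(\Omega\setminus U)=0$, and is
therefore empty. Thus every component carries at least one of the $k$
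eigenfunctions. This gives $\omega_{m,k}\le k$. Summing \eqref{e4} over the
components gives $\omega_{m,k}\le R$.

(ii) If $k>\lfloor R\rfloor$ then $k>\omega_{m,k}$ by (i). So some component
$G$ carries two of the eigenfunctions, and $\lambda_2(G)\le\lambda_k^*$. As $G$
is connected, a second eigenfunction $\phi$ of $G$ changes sign. Put
$G_\pm=\{\pm\phi>0\}$. The functions $\phi_\pm=\max\{\pm\phi,0\}$ belong to
$H_0^1(G_\pm)$.\footnote{This standard fact needs no regularity of $G$. If
$u_n\in C_c^\infty(G)$ and $u_n\to\phi$ in $H^1$, then
$\min\{(\phi-\epsilon)_+,(u_n)_+\}$ has compact support in $G_+$, and it tends
to $\phi_+$ in $H^1$ as $n\to\infty$ and then $\epsilon\downarrow0$.}
Testing $-\Delta\phi=\lambda_2(G)\phi$ with them shows that
$\lambda_1(G_\pm)\le\lambda_2(G)\le\lambda_k^*$. We sum \eqref{e4} over $G_+$,
$G_-$ and the other $\omega_{m,k}-1$ components. By (f) and (b),
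$$(\omega_{m,k}+1)/R\le T(\Omega)\le1.$$
Hence $\omega_{m,k}\le\lfloor R\rfloor-1$.\qed

\section{Proof of Theorem \ref{the1}}\label{sec3}

Lebesgue measure satisfies (a)--(f) with $\beta=m$, where (d) is the
Faber-Krahn inequality. This gives part i. Let $j_\nu$ denote the first
positive zero of the Bessel function $J_\nu$. The unit ball has
$\lambda_1=j_{m/2-1}^2$ and $\lambda_2=\cdots=\lambda_{m+1}=j_{m/2}^2$. So for
$2\le k\le m+1$ the number $R$ equals
$$R_m=(j_{m/2}/j_{m/2-1})^m.$$
We use the recurrence relations for $J_\nu$, the interlacing of the zeros of
$J_\nu$ and $J_{\nu+1}$, and the bound $j_\nu>\nu$
\cite[\S\S3.2, 15.22, 15.3]{W}. We also use Elbert's theorem \cite{E} that
$\nu\mapsto j_\nu$ is concave on $[0,\infty)$.

\begin{lemma}\label{lem}
$R_2\le R_3\le R_4\le\cdots\le e^2$.
\end{lemma}

The bound $e^2$ is not new. It also follows from the
Payne-P\'olya-Weinberger-Thompson inequality $\lambda_2/\lambda_1\le1+4/m$
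\cite{T}.

\begin{proof}
Let $c_m=(2j_{m/2-1}-1)/m$. Since $j_0>2.4$ and $j_{1/2}=\pi$ we have
$c_3<c_2$. Concavity of the sequence $(mc_m)$ can be written as
$$(m+2)(c_{m+2}-c_{m+1})\le m(c_{m+1}-c_m).$$
Hence $(c_m)$ is decreasing. Its limit is at least $1$ because $j_\nu>\nu$, and
so $c_m\ge1$ for all $m$.

Let $\nu=m/2-1$. By interlacing, the Pr\"ufer angle
$\psi=2\arctan(-J_\nu(r)/J_{\nu+1}(r))$ runs from $0$ to $\pi$ as $r$ runs from
$j_\nu$ to $j_{\nu+1}$. The relations $J_\nu'=\nu J_\nu/r-J_{\nu+1}$ and
$J_{\nu+1}'=J_\nu-(\nu+1)J_{\nu+1}/r$ give
$d\psi/dr=2+(m-1)r^{-1}\sin\psi$. With $r=j_\nu e^{t/m}$ this becomes
\begin{equation}\label{e5}
\frac{d\psi}{dt}=\sin\psi+c_me^{t/m}+\frac{e^{t/m}-\sin\psi}{m},
\qquad\psi(0)=0,
\end{equation}
and $\log R_m$ is the first time at which $\psi=\pi$. For fixed $t\ge0$ and
$\psi$ the right hand side of \eqref{e5} is decreasing in $m$. By the
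comparison principle for first order equations, $\log R_m$ is non-decreasing.
The right hand side is also at least $1+\sin\psi$, and so
$\log R_m\le\int_0^\pi(1+\sin\psi)^{-1}d\psi=2$.
\end{proof}

By Theorem \ref{the2}(ii), $\omega_{m,k}\le n$ whenever $n$ is an integer with
$R_m<n+2\le k\le m+1$. Since $e^2<8$, Lemma \ref{lem} gives the last line of
Theorem \ref{the1}(ii), and it reduces the other five lines to
$$R_3<3,\qquad R_7<4,\qquad R_{19}<5,\qquad R_{60}<6,\qquad R_{548}<7.$$
These follow from the bounds $x<j_{m/2-1}$ and $j_{m/2}<y$ in the table.
\begin{center}
\begin{tabular}{c|ccccc}
$m$ & $3$ & $7$ & $19$ & $60$ & $548$\\ \hline
$x$ & $3.14$ & $5.76$ & $12.79$ & $35.037$ & $285.19781$\\
$y$ & $4.5$ & $7$ & $13.92$ & $36.099$ & $286.21232$\\
$(y/x)^m$ & $2.94\ldots$ & $3.91\ldots$ & $4.995\ldots$ & $5.999\ldots$ &
$6.999\ldots$
\end{tabular}
\end{center}

The entries can be verified in rational arithmetic. Given $\nu\ge0$ and $z>0$,
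put $d_1=2(\nu+1)/z$ and $d_i=2(\nu+i)/z-1/d_{i-1}$, stopping if a term is not
positive. Decreasing $z$ increases every term. For $z=j_\nu$ the three-term
recurrence gives $d_i=J_{\nu+i+1}(z)/J_{\nu+i}(z)$, which is positive and tends
to $0$. So a term $d_i\le0$ proves that $z>j_\nu$. A term $d_i\ge1$ with
$\nu+i\ge z$ forces all later terms to be at least $1$, and so proves that
$z<j_\nu$. For the five values of $x$ the second event occurs at
$i=6,7,10,15,35$. For the five values of $y$ the first occurs at
$i=5,6,9,14,34$.\qed

\section{Appendix}\label{sec4}

We show that (a)--(e) do not imply the bound in Theorem \ref{the2}(ii). Let
$m=k=3$, and call an open rectangular box with sides in the ratio $1:1:2$ a
brick. For a non-empty, connected open set $G$ put
$$T(G)=\begin{cases}
(\pi^2/\lambda_1(G))^{3/2},&\text{if $G$ is a ball or a brick},\\
|G|,&\text{otherwise},
\end{cases}$$
and extend $T$ to all open sets by summing over components. Then $T$ lies
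between two positive multiples of Lebesgue measure, and it satisfies (a), (b),
(e), and (c) with $\beta=3$. In the second case
$T(G)\ge\frac{4\pi}{3}(\pi^2/\lambda_1(G))^{3/2}$ by Faber-Krahn. So every
component of an admissible set has $\lambda_1\ge\pi^2$, and (d) holds with $B$
the unit ball.

Let $T(\Omega)\le1$, put $s=(\lambda_3(\Omega)/\pi^2)^{3/2}$, and distribute
the first three eigenfunctions over the components as in Section \ref{sec2}. A
component $G$ which carries $i\ge1$ of them has
$\lambda_i(G)\le\lambda_3(\Omega)$. If it is neither a ball nor a brick then
$sT(G)\ge4\pi/3$. Otherwise $sT(G)\ge(\lambda_i(G)/\lambda_1(G))^{3/2}$. The
first three eigenvalues of a brick are in the ratio $9:12:17$, so this lower
bound takes the following values.
\begin{center}
\begin{tabular}{c|ccc}
 & $i=1$ & $i=2$ & $i=3$\\ \hline
ball & $1$ & $R_3=2.92\ldots$ & $R_3=2.92\ldots$\\
brick & $1$ & $(4/3)^{3/2}=1.53\ldots$ & $(17/9)^{3/2}=2.59\ldots$
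\end{tabular}
\end{center}
Summing over the components, for each of the distributions $3$, $2+1$ and
$1+1+1$, we find that $s\ge sT(\Omega)\ge1+(4/3)^{3/2}$. Equality holds if
$\Omega$ is the disjoint union of a ball $G_1$ and a brick $G_2$ with
$\lambda_1(G_1)=\lambda_2(G_2)$, scaled so that $T(\Omega)=1$. This set is
therefore a bounded minimiser with two components, although
$k=3>\lfloor R\rfloor=2$ and $\lfloor R\rfloor-1=1$. It attains the bound in
Theorem \ref{the2}(i).

\begin{thebibliography}{99}

\bibitem{BI} M. van den Berg, M. Iversen, On the minimization of Dirichlet
eigenvalues of the Laplace operator, J. Geom. Anal. \textbf{23} (2013),
660--676.

\bibitem{B} D. Bucur, Minimization of the $k$-th eigenvalue of the Dirichlet
Laplacian, Arch. Ration. Mech. Anal. \textbf{206} (2012), 1073--1083.

\bibitem{E} \'A. Elbert, Concavity of the zeros of Bessel functions, Studia
Sci. Math. Hungar. \textbf{12} (1977), 81--88.

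\bibitem{HHT} B. Helffer, T. Hoffmann-Ostenhof, S. Terracini, Nodal domains and
spectral minimal partitions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{26} (2009), 101--138.

\bibitem{HS} B. Helffer, M. Persson Sundqvist, On nodal domains in Euclidean
balls, Proc. Amer. Math. Soc. \textbf{144} (2016), 4777--4791.

\bibitem{H} A. Henrot, Extremum Problems for Eigenvalues of Elliptic Operators,
Birkh\"auser, Basel, 2006.

\bibitem{MP} D. Mazzoleni, A. Pratelli, Existence of minimizers for spectral
problems, J. Math. Pures Appl. \textbf{100} (2013), 433--453.

\bibitem{P} \AA. Pleijel, Remarks on Courant's nodal line theorem, Comm. Pure
Appl. Math. \textbf{9} (1956), 543--550.

\bibitem{T} C. J. Thompson, On the ratio of consecutive eigenvalues in
$N$-dimensions, Stud. Appl. Math. \textbf{48} (1969), 281--283.

\bibitem{W} G. N. Watson, A Treatise on the Theory of Bessel Functions, 2nd
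ed., Cambridge University Press, Cambridge, 1944.

\bibitem{WK} S. A. Wolf, J. B. Keller, Range of the first two eigenvalues of
the Laplacian, Proc. Roy. Soc. London Ser. A \textbf{447} (1994), 397--412.

\end{thebibliography}
\end{document}
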